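\documentclass[prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Rt}{\mathbb{R}^3}
\newcommand{\pa}{\partial}
\newcommand{\hU}{\hat U}
\newcommand{\hX}{\hat X}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mf}{\mathcal{M}}
\newcommand{\br}{\bar r}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title{Angular momentum-mass inequality for axisymmetric black holes\\
with gauge fields and charged matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $\sqrt{|J|}\le m$ for maximal axisymmetric data with any number
of black holes, a Yang-Mills field with any compact gauge group, and
charged matter carrying no canonical angular momentum. The charge density
is unrestricted, and equality holds only for extreme Kerr. For a Maxwell
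field, one rotating black hole, and matter with charge-to-energy ratio at
most $\kappa$, we find the optimal lower bound for $m$ in terms of $J$
and the total charge $Q$, provided $Q^2/|J|$ is small or $\kappa$ is
large. For $\kappa\le1$ this is the Kerr-Newman bound, whose earlier
proofs exclude charged matter.
\end{abstract}

\maketitle

\emph{Introduction.} --- Suppose that weak cosmic censorship holds and
that a collapsing system relaxes to a Kerr-Newman black hole. Radiation
lowers the mass, while axially symmetric fields cannot carry angular
momentum away. Arguing backwards from the final state, in the manner of
Penrose \cite{Penrose}, one expects axisymmetric initial data to satisfy
\begin{equation}\label{main}
\sqrt{|J|}\le m .
\end{equation}

Dain proved \eqref{main} for maximal vacuum data near extreme Kerr
\cite{Dain06}, and later without the closeness assumption \cite{Dain08}.
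The hypotheses were weakened in \cite{Chrusciel,CLW,SZ}. For several
black holes, Chru\'sciel, Li and Weinstein \cite{CLW} bounded $m$ by the
energy of a singular harmonic map, and Han, Khuri, Weinstein and Xiong
\cite{HKWXmass,HKWXuniq} have now shown that this energy is at least
$\sqrt{|J|}$. For one black hole in a source-free Maxwell field,
Chru\'sciel and Costa \cite{CC,Costa} obtained
\begin{equation}\label{KN}
m\ge M(J,Q):=\Big[\tfrac12\big(Q^2+\sqrt{Q^4+4J^2}\,\big)\Big]^{1/2},
\end{equation}
where $M$ is the extreme Kerr-Newman mass. The extensions in
\cite{SZ,KW,BKS} and the recent Kerr-Newman Penrose inequality
\cite{OpenAI} also concern source-free fields.

These proofs restrict the matter much more than the collapse argument
does. They require the azimuthal momentum density either to vanish or to
come from a Maxwell field with $\dive E=0$. In the second case $E$ has a
potential, and the mass is bounded by the energy of a map into the
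complex hyperbolic plane. With charged matter, or with a non-abelian
gauge field, there is in general an azimuthal Poynting vector and no such
potential. The spinorial bound $m\ge|Q|$ of Gibbons and Hull \cite{GH}
does allow charged matter, but it does not involve $J$.

In this letter the source-free hypothesis is removed. Theorem~\ref{t1}
extends \eqref{main} to arbitrary compact gauge groups and arbitrary
charge densities. It covers the Einstein-Yang-Mills-Higgs and
Einstein-Proca systems. Theorem~\ref{t2} gives the sharp dependence on
$Q$ in the presence of charged matter, in a range of parameters specified
below. Neither theorem asks the data to be close to a stationary
solution.

\emph{The variational principle.} --- Fix a compact gauge group and an
invariant inner product $\langle\cdot,\cdot\rangle$ on its Lie algebra
$\mathfrak g$. The data are a metric $g_{ab}$ with scalar curvature $R$,
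a trace-free symmetric tensor $K_{ab}$, a $\mathfrak g$-valued one-form
$A_a$ with curvature $F_{ab}$, and a $\mathfrak g$-valued electric field
$E^a$, all smooth. The energy, momentum and charge densities of the
remaining matter are given by the constraints
\begin{align}
16\pi\mu&=R-K_{ab}K^{ab}-2\langle E_a,E^a\rangle
 -\langle F_{ab},F^{ab}\rangle,\label{ham}\\
8\pi j_a&=D^bK_{ab}-2\langle F_{ab},E^b\rangle,\qquad
4\pi\sigma=D_aE^a,\label{mom}
\end{align}
where $D$ is the metric and gauge covariant derivative.

Let $g,K,A,E$ have zero Lie derivative along the axial Killing vector
$\eta$. Since $A$ is globally defined and invariant, there is no magnetic
charge and no gauge winding around the axis. The function
$\Psi=A_a\eta^a$ vanishes on the axis, and $\eta^aF_{ab}=-D_b\Psi$.
Hence
\begin{equation}\label{current}
D_a\big(K^{ab}\eta_b+2\langle\Psi,E^a\rangle\big)
=8\pi\big(j_a\eta^a+\langle\Psi,\sigma\rangle\big).
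\end{equation}
The bracket on the right is the canonical angular momentum density of
the matter. We assume
\begin{equation}\label{matter}
\mu\ge0,\qquad j_a\eta^a+\langle\Psi,\sigma\rangle=0 .
\end{equation}
For $\sigma=0$ this is the usual hypothesis. The total angular momentum
is then the conserved flux (cf.\ \cite{SW})
\begin{equation}\label{J}
J=\frac1{8\pi}\oint\big(K^{ab}\eta_b+2\langle\Psi,E^a\rangle\big)\,dS_a
\end{equation}
through a large sphere. It equals the ADM angular momentum when
$|\Psi||E|=o(r^{-2})$.

The manifold is $\Rt$ with $N\ge1$ points of the $z$ axis removed. These
punctures represent the black holes. The metric has Brill's form
\begin{equation}\label{brill}
g=e^{2\alpha-2U}(d\rho^2+dz^2)+X(d\phi+B_\rho d\rho+B_zdz)^2,
\qquad X=\rho^2e^{-2U},
\end{equation}
with $\eta=\pa_\phi$ and $\alpha=0$ on the axis. The symbols $\pa$,
$\dive$, $\Delta$, and integrals written without a measure, refer to flat
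$\Rt$. Let $r_i$ be the flat distance to the $i$th puncture, and let
$(r,\theta)$ be polar coordinates centered at one of the punctures. We
require $g$ to be asymptotically flat as $r\to\infty$, with finite ADM
mass $m$ and, for some $\beta\in(\frac12,1]$,
\begin{equation}\label{inf}
|U|+|\alpha|+|\Psi|/\sqrt X=O(r^{-\beta}),\qquad
|\pa U|+|\pa\alpha|+|K|_g+|E|_g=O(r^{-1-\beta}).
\end{equation}
At each puncture we require $U\to-\infty$ and, for some constant $C$,
\begin{equation}\label{punct}
|\pa U|+|\pa\alpha|\le C/r_i,\qquad
|K|_g+|E|_g+|\Psi|/\sqrt X\le r_i^{-C}.
\end{equation}
Data satisfying \eqref{matter} and \eqref{brill}--\eqref{punct} will be
called \emph{admissible}. Both asymptotically flat and cylindrical ends
are allowed at the punctures. Brill coordinates for simply connected data
with such ends are constructed in \cite{Chrusciel,Sokolowsky}. The flux
\eqref{J} around the $i$th puncture is denoted by $J_i$, so that
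$J=\sum J_i$.

The scalar curvature of \eqref{brill} satisfies
\begin{equation}\label{R}
e^{2\alpha-2U}R=4\Delta U-2|\pa U|^2-2(\pa_\rho^2+\pa_z^2)\alpha
-\tfrac12\rho^2e^{-2\alpha}(\pa_zB_\rho-\pa_\rho B_z)^2 .
\end{equation}
Integration gives Brill's bound \cite{Brill,Chrusciel},
$16\pi m\ge\int(2|\pa U|^2+e^{2\alpha-2U}R)$, in which only the last term
of \eqref{R} has been discarded. The boundary terms at the punctures are
$O(r_i\log r_i)$ and do not contribute.

For a Maxwell field put $\psi=\Psi$. For a general gauge group put
$\psi=|\Psi|$, so that $|d\psi|\le|D\Psi|$ almost everywhere, and keep
below only the component of $E$ along $\Psi/|\Psi|$ (along any unit
element where $\Psi=0$). In both cases $\psi=O(\rho^2)$ at the axis. Use
the orthonormal frame of \eqref{brill}, with third vector along $\eta$,
and write $(V_1,V_2)^\perp=(-V_2,V_1)$. Define
\[
t=\psi/\sqrt X,\qquad k=e^{\alpha-U}(K_{13},K_{23})^\perp,\qquad
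\cE=e^{\alpha-U}(E_1,E_2)^\perp .
\]
By \eqref{current} and \eqref{matter} there is a function $v$ with
\begin{equation}\label{v}
\pa v=X(k+2t\cE).
\end{equation}
It is constant on each segment of the axis and jumps by $4J_i$ at the
$i$th puncture. Brill's bound and \eqref{ham} give
\begin{equation}\label{mass}
8\pi m\ge\int I+8\pi\int e^U\mu\,dV_g,\qquad
I=|\pa U|^2+\frac{|\pa\psi|^2}{X}+|k|^2+|\cE|^2 .
\end{equation}
We now minimize $I$ pointwise over $k$ and $\cE$ subject to \eqref{v},
placing no condition on the divergence of $E$. This yields
\begin{equation}\label{func}
m\ge\mf(U,\psi,v)=\frac1{8\pi}\int\Big(|\pa U|^2+\frac{|\pa\psi|^2}{X}
+\frac{|\pa v|^2}{X^2+4X\psi^2}\Big).
\end{equation}
The target space of $\mf$ has planes of positive curvature at $\psi=0$,
so the convexity behind the earlier proofs is lost. We shall see that
extreme Kerr is still the absolute minimum.

\begin{theorem}\label{t1}
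Every admissible data set satisfies $\sqrt{|J|}\le\mf\le m$. One has
$m=\sqrt{|J|}$ if and only if $(g,K)$ is the extreme Kerr data and
$E=F=0$.
\end{theorem}

Consider scalar fields $\Theta$ in a unitary representation, with momenta
$\Theta'$, a nonnegative potential, and $\pa_\phi\Theta=0$. They have
$j_a=-\mathrm{Re}(\Theta',D_a\Theta)$ and
$\langle\Psi,\sigma\rangle=\mathrm{Re}(\Theta',\Psi\Theta)$. Since
$\eta^aD_a\Theta=\Psi\Theta$, condition \eqref{matter} is automatic. The
same is true of a Proca mass term, for which $j_a=-\sigma A_a$.

\begin{corollary}\label{c1}
Inequality \eqref{main} holds for maximal, $\eta$-invariant data of the
Einstein-Yang-Mills-Higgs system with nonnegative potential, and of the
Einstein-Proca system, that satisfy \eqref{brill}--\eqref{punct}.
\end{corollary}

For a Maxwell field let $Q$ be the charge at infinity. Fix $J\neq0$. The
extreme Kerr-Newman black hole with charge $Q_0>0$ has mass
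$M_0=M(J,Q_0)$ and horizon potential
\[
\Phi_0=\frac{\pa M}{\pa Q}(J,Q_0)=\frac{\epsilon}{2-\epsilon^2},
\qquad \epsilon=Q_0/M_0 .
\]
Both $\epsilon$ and $\Phi_0$ increase from $0$ to $1$ as $Q_0$ grows.

\begin{theorem}\label{t2}
There is a universal constant $\epsilon_*>0$ with the following property.
Consider admissible Einstein-Maxwell data for which exactly one $J_i$ is
nonzero. If $0<Q_0\le\epsilon_*M_0$ and $\mu\ge\Phi_0|\sigma|$, then
\begin{equation}\label{tangent}
m\ge M_0+\Phi_0(|Q|-Q_0).
\end{equation}
Equality holds if and only if the data are the extreme Kerr-Newman data
with charge $\pm Q_0$.
\end{theorem}

\begin{corollary}\label{c2}
Consider admissible Einstein-Maxwell data with exactly one nonzero $J_i$
and with $|\sigma|\le\kappa\mu$, where $\kappa>0$. If
$Q^2\le\epsilon_*^2|J|$, or if $\kappa\ge2/\epsilon_*$, then
\begin{equation}\label{Mk}
m\ge\min_{0\le Q_0\le|Q|}\Big[M(J,Q_0)+\frac{|Q|-Q_0}{\kappa}\Big].
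\end{equation}
The right side is the infimum of $m$ over such data with the given $J$,
$Q$ and $\kappa$. In particular, if $|\sigma|\le\mu$ and
$Q^2\le\epsilon_*^2|J|$, then \eqref{KN} holds, with equality only for
extreme Kerr-Newman.
\end{corollary}

We have not computed $\epsilon_*$, and we do not prove \eqref{KN} under
$|\sigma|\le\mu$ for large $Q^2/|J|$. The results of
\cite{HKWXmass,HKWXuniq} are used only in Theorem~\ref{t1}, and only when
two or more of the $J_i$ are nonzero.

\emph{Proof of Theorem \ref{t1}.} --- We first fix a notation for
boundary terms. Call a vector field \emph{negligible} if it is locally
Lipschitz off the axis and its flux out of
$\{r<1/\delta,\ r_i>\delta,\ \rho>\delta'\}$ tends to zero as
$\delta'\to0$ and then $\delta\to0$. Write $f_1\succeq f_2$ if
$f_1-f_2\ge\dive V$ almost everywhere for a negligible $V$. If $f_1$ is
integrable and $f_1\succeq f_2\ge0$, then $\int f_1\ge\int f_2$.

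Call a function \emph{tame} if it is locally bounded away from the
punctures, $O(r^{-\beta})$ at infinity, and $O(|\log r_i|)$ at the
punctures. For tame $f$, locally Lipschitz off the axis, the following
fields are negligible:
\begin{enumerate}
\item[(i)] $fV$, where $V$ is smooth off the axis, locally bounded away
from the punctures, $O(r^{-2})$ at infinity and $O(1/r_i)$ at the
punctures;
\item[(ii)] $f^2\pa\log r$;
\item[(iii)] $f\,\pa\log\rho$, if also $f=O(r^{-2\beta})$ at infinity and
$f\to0$ at the axis.
\end{enumerate}
Here one uses $2\beta>1$ and the fact that, on a sphere centered on the
axis, the normal component of $\pa\log\rho$ is the inverse radius.

The main idea is to absorb the gauge field into the length of the Killing
vector. Define
\begin{equation}\label{hat}
\begin{gathered}
G=\tfrac14\log(1+4t^2),\qquad \hU=U-G,\qquad
\hX=\rho^2e^{-2\hU}=\sqrt{X^2+4X\psi^2},\\
W=\pa v/\hX,\qquad \lambda=\rho\,e^{3G-\hU},\qquad
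q=\pa t-t\,\pa\log\lambda,\\
H=|\pa\hU|^2+|W|^2,\qquad S=3|\pa G|^2+|q|^2 .
\end{gathered}
\end{equation}
Thus $H$ is the integrand of Dain's vacuum functional, evaluated on
$(\hU,v)$.

\begin{lemma}\label{l1}
$|\pa U|^2+|\pa\psi|^2/X=|\pa\hU|^2+S+2\dive(G\,\pa\log\rho)$.
\end{lemma}

\begin{proof}
Let $b=\pa\log\sqrt X=\pa\log\rho-\pa U$. Then
$\pa\psi/\sqrt X=\pa t+tb$ and $q=\pa t-tb-4t\,\pa G$. Using
$2t\,\pa t=(1+4t^2)\pa G$ we find
\begin{align*}
|\pa t+tb|^2&=|\pa t-tb|^2+2(1+4t^2)\,b\cdot\pa G,\\
|q|^2&=|\pa t-tb|^2-4|\pa G|^2+8t^2\,b\cdot\pa G .
\end{align*}
Hence $|\pa\psi|^2/X=|q|^2+4|\pa G|^2+2b\cdot\pa G$. Add $|\pa U|^2$ and
use $\Delta\log\rho=0$.
\end{proof}

The coefficient $3$ in $S$ is that of the Kaluza-Klein dilaton. A
comparison with the Kaluza-Klein functional was used by Yazadjiev
\cite{Yazadjiev} to bound horizon areas in Einstein-Maxwell-dilaton
theory.

The field $G\,\pa\log\rho$ is of type (iii). By \eqref{v},
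\begin{equation}\label{W}
W=e^{-2G}(k+2t\cE),\qquad e^{-4G}(1+4t^2)=1,
\end{equation}
so that $|k|^2+|\cE|^2\ge|W|^2$. Therefore both $I$ and the integrand of
\eqref{func} are $\succeq H+S$. In particular $\pa\hU\in L^2$.

We regard $(\hX,v)$ as a map into the hyperbolic plane with metric
$(\frac14d\hX^2+dv^2)/\hX^2$, and compare it with a reference map
$(\hX_0,v_0)$. Assume that $v_0=v$ on the axis, that $\hU_0$ is tame, and
that $\pa\hU_0$ and $W_0$ satisfy the conditions on $V$ in (i). The
tension of the reference map is
\[
\tau=\big(\Delta\hU_0-2|W_0|^2,\ \dive W_0-W_0\cdot\pa\log\hX_0\big).
\]
The first variation of $H$ at this map in the direction
$(\delta\hU,\delta v)=(\xi_1,\hX_0\xi_2)$ is
\begin{equation}\label{firstvar}
2\dive(\xi_1\pa\hU_0+\xi_2W_0)-2\tau\cdot\xi .
\end{equation}
Put $u=\hU-\hU_0$ and $x=(v-v_0)/\hX_0$. The distance $d$ between the two
maps is given by
\[
\cosh2d=\cosh2u+2e^{2u}x^2 .
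\]
From now on $\xi$ is the initial velocity of the geodesic that runs from
$(\hX_0,v_0)$ to $(\hX,v)$ in unit time. It is a fixed smooth function of
$(u,x)$, with $|\xi|=d\ge|u|$ and $\xi=(u,x)+O(d^2)$ for small $d$.
Moreover $\xi_1=u$ when $x=0$. The next lemma is the convexity argument
of Schoen and Zhou \cite{SZ}, for a reference map that need not be
harmonic.

\begin{lemma}\label{l2}
The function $d$ is tame, and $H-H_0\succeq|\pa d|^2-2\tau\cdot\xi$.
\end{lemma}

\begin{proof}
Integrate $\pa v-\pa v_0$ along meridians, starting from the nearer pole,
and use \eqref{v}, \eqref{inf} and \eqref{punct}. This gives $x=O(\rho)$
at the axis, $x=O(r^{-\beta})$ at infinity, and a bound by a power of
$1/r_i$ at the punctures. Since $u$ is tame, so is $d$.

Join the maps by the geodesic homotopy with parameter $s\in[0,1]$, and
let $T_s$ be its velocity. The energy density along the homotopy is
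$H_s-2\pa\log\rho\cdot\pa\hU_s+\rho^{-2}$. The target has negative
curvature and $|T_s|=d$. By the Jacobi equation, the second
$s$-derivative of the energy density is therefore at least
$2|\nabla T_s|^2\ge2|\pa d|^2$. Taylor's formula and \eqref{firstvar}
give
\[
H-H_0\ge|\pa d|^2-2\tau\cdot\xi
+2\dive\big(\xi_1\pa\hU_0+\xi_2W_0+(u-\xi_1)\pa\log\rho\big).
\]
The fields in the bracket are of types (i) and (iii).
\end{proof}

Choose as reference the harmonic map ($\tau=0$) with the axis values of
$v$. If all $J_i$ vanish, it is $\hU_0=0$ with $v_0$ constant. If exactly
one is nonzero, it is extreme Kerr and $\int H_0=8\pi\sqrt{|J|}$
\cite{Dain06}. If two or more are nonzero, we use two known results.
\begin{enumerate}
\item[(a)] The harmonic map exists, is singular only at the punctures
with $J_i\ne0$, and satisfies our assumptions on the reference map
(\cite{CLW}; \cite[Secs.~2, 3]{HKWXuniq}).
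\item[(b)] It satisfies $\int H_0\ge8\pi\sqrt{|J|}$ for all positions of
the punctures. The inequality is strict, because the flow of punctures
used to prove it strictly lowers the energy \cite{HKWXmass}.
\end{enumerate}
In every case Lemmas \ref{l1} and \ref{l2} give
\begin{equation}\label{gap}
8\pi m\ge8\pi\mf\ge\int H_0+\int\big(|\pa d|^2+S\big)\ge8\pi\sqrt{|J|}.
\end{equation}

Suppose that $m=\sqrt{|J|}$. By (b), at most one $J_i$ is nonzero. The
functions $d$ and $G$ are constant, hence zero. Thus $\Psi=0$ and
$(U,v)=(\hU_0,v_0)$. Since $U\to-\infty$ at every puncture, $N=1$ and the
reference map is extreme Kerr. All the terms discarded in \eqref{mass}
and \eqref{func} vanish. So $\mu=0$, $E=F=0$, only $K_{13}$ and $K_{23}$
survive, and $B$ can be removed by redefining $\phi$. By \eqref{R},
$\alpha$ differs from its Kerr value by a harmonic function of
$(\rho,z)$. This function vanishes on the axis and at infinity, and is
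$O(|\log r|)$ at the origin. Comparison with small multiples of
$\pm\rho/r^2$ shows that it is zero. Hence $g$, and by \eqref{v} also
$K$, are those of extreme Kerr. The converse is clear. \qed

\emph{Proof of Theorem \ref{t2}.} --- We impose Gauss's law by means of a
multiplier, chosen so that extreme Kerr-Newman is a critical point of the
resulting functional. We then strengthen \eqref{gap} to a coercive
estimate which is valid arbitrarily far from this critical point.

Place the rotating puncture at the origin. After a rescaling and changes
of sign, $J>0$, $Q\ge0$, $M_0=1$ and $Q_0=\epsilon\le\frac12$. The
subscript $0$ now refers to extreme Kerr-Newman. In this proof $C$, $C_1$
and $c$ are positive constants independent of $\epsilon$ and of the data.

\emph{Step 1: the reference solution.} Put $a=\sqrt{1-\epsilon^2}$,
$\br=r+1$, $\Sigma=\br^2+a^2\cos^2\theta$ and
$\Pi=(\br^2+a^2)^2-a^2\rho^2$. Then \cite{Carter}
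\[
X_0=\frac{\Pi\sin^2\theta}{\Sigma},\qquad
\psi_0=\frac{\epsilon a\br\sin^2\theta}{\Sigma},\qquad
\omega=\frac{a(\br^2+a^2-r^2)}{\Pi},\qquad
\chi_0=\Phi_0-\frac{\epsilon\br(\br^2+a^2)}{\Pi}.
\]
Here $\omega$ is the angular velocity of the observers normal to the
slice, and $\Phi_0-\chi_0$ is their electrostatic potential. The lapse is
$e^{U_0}=r\sqrt{\Sigma/\Pi}$. Stationarity gives
\begin{equation}\label{stat}
k_0=-\frac{X_0}{2\rho}(\pa\omega)^\perp,\qquad
\cE_0=e^{-U_0}(\pa\chi_0-\psi_0\pa\omega)^\perp
=e^{-U_0}(\pa\chi_0)^\perp+2t_0k_0 .
\end{equation}

Let $h=e^{-\hU_0}\chi_0$. Since $\Phi_0=\epsilon/(1+a^2)$, one finds
\[
h=\Phi_0\,\frac{T\,(1+4t_0^2)^{1/4}}{\sqrt{\Sigma\Pi}},\qquad
T=(\br-a^2)\Sigma+a^2\epsilon^2\sin^2\theta .
\]
We have $0<T\le\br\Sigma$, $\Pi\ge(\br^2+a^2)\Sigma$ and
$t_0^2\le\epsilon^2a^2/\br^4$. Therefore
$(h/\Phi_0)^2\le(1+2t_0^2)\br^2/(\br^2+a^2)\le1$, and
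\begin{equation}\label{h}
0<h\le\Phi_0,\qquad h=\Phi_0+O(1/r)\ \text{ at infinity}.
\end{equation}

For any data set put $p=(\pa h+h\,\pa\hU)^\perp$. The reference solution
satisfies
\begin{equation}\label{bg}
\begin{gathered}
|\pa\hU_0|+|\pa t_0|\le \frac Cr,\qquad |W_0|\le\frac{C\rho}{r^2},\qquad
|\pa\log\hX_0|+|\pa\log\lambda_0|\le\frac C\rho,\qquad
|p_0|\le\frac{C\epsilon}r,\\
\frac{|t_0|}r+|q_0|+|\pa G_0|\le\frac{C\epsilon\rho}{r^2},\qquad
|\tau|\le\frac{C\epsilon}{r^2},\qquad
r\,\pa_r\log\lambda_0\ge-C\epsilon .
\end{gathered}
\end{equation}
To see this, let $\cS$ be the algebra of smooth functions of
$(1/\br,\cos\theta,\epsilon)$ on the compact set
$[0,1]\times[-1,1]\times[0,\frac12]$. It is preserved by $r\pa_r$ and by
$(\sin\theta)^{-1}\pa_\theta$. It contains $h/\epsilon$,
$\br^2t_0/(\epsilon\sin\theta)$, and the positive functions
$\hX_0/(\br\sin\theta)^2$ and $\lambda_0/(\br\sin\theta)$. We have
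$q_0=\lambda_0\pa(t_0/\lambda_0)$. By \eqref{W} and \eqref{stat},
\[
W_0=e^{2G_0}k_0+2t_0e^{-3G_0}p_0
=\frac{\sin\theta}{r}\big(w_1\,\hat\theta+w_2\sin\theta\,\hat r\big),
\qquad w_1,w_2\in\cS,
\]
where $\hat r,\hat\theta$ are the polar unit vectors. These facts give
all the bounds in \eqref{bg} except the last two. They also show that
$r^2\tau$ and $r\pa_r\log\lambda_0$ belong to $\cS$, so the last two
bounds need only be checked at $\epsilon=0$. There $\tau=0$, because
extreme Kerr is harmonic. Also $\lambda_0^2=X_0$, and
\[
\pa_r\frac{X_0}{\sin^2\theta}
=2\br+\frac{2\sin^2\theta\,(\cos^2\theta-\br^2)}{\Sigma^2}
\ge2\br-\frac2{\br^2}\ge0 .
\]
The explicit formulas show in addition that $\pa\hU_0$, $\pa h$, $W_0$,
$q_0$ and $\pa G_0$ are $O(r^{-2})$ at infinity.

\emph{Step 2: the charged functional.} Take as multiplier
$\chi=he^{\hU}$. By \eqref{h} and $G\ge0$ we have
$|\chi\sigma|\le e^U\mu$. Gauss's law then gives
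\[
8\pi\int e^U\mu\,dV_g\ge2\int\chi\,D_aE^a\,dV_g
=8\pi\Phi_0Q-2\int e^{-G}\cE\cdot p .
\]
The last integral converges because $\cE,p\in L^2$. The boundary term at
a puncture is bounded by $2\oint|\cE|$, which tends to zero along a
sequence of radii. With \eqref{mass} we obtain
\begin{equation}\label{free}
8\pi(m-\Phi_0Q)\ge\int\tilde I,\qquad \tilde I=I-2e^{-G}\cE\cdot p .
\end{equation}
For the reference solution this is an equality.

By \eqref{W} and the Cauchy-Schwarz inequality,
\[
|k|^2+|\cE-e^{-G}p|^2\ge|W-2te^{-3G}p|^2,
\]
with equality exactly when $\cE=e^{-G}p+2tk$. Lemma~\ref{l1} now yields
\begin{equation}\label{L}
\tilde I\ge L+2\dive(G\,\pa\log\rho),\qquad L=H+S+P,\qquad
P=-4te^{-3G}\,W\cdot p-e^{-6G}|p|^2 .
\end{equation}
By \eqref{stat}, this too is an equality for the reference solution.

The Lagrangian $L$ depends only on $(\hU,t,v)$. We claim that the
reference solution solves its Euler-Lagrange equations. Since $E_0$ is
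divergence free, $\sqrt{X_0}\,\cE_0=\pa\varsigma$ for a function
$\varsigma$. If we freeze $\sqrt X\cE=\pa\varsigma$ and eliminate $k$ by
\eqref{v}, then
\[
\tilde I=|\pa U|^2+\frac{|\pa\psi|^2+|\pa\varsigma|^2}{X}
+\frac{|\pa v-2\psi\,\pa\varsigma|^2}{X^2}
-\frac2\rho\,\pa\varsigma\cdot(\pa\chi)^\perp .
\]
The last term is a divergence. The others form the harmonic map
Lagrangian of the stationary Einstein-Maxwell equations, with twist
potential $v-\psi\varsigma$, and Kerr-Newman is a critical point of it
\cite{Carter,Costa}. The difference of the two sides of the inequality in
\eqref{L} is nonnegative and vanishes at the reference solution, so its
first variation is zero there. This proves the claim.

\emph{Step 3: truncated linearization.} Let $u,x,d,\xi$ be defined as
before, with reference map $(\hX_0,v_0)$. Fix a smooth nonincreasing
function $\zeta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
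\begin{gather*}
y=t-t_0,\qquad\gamma=G-G_0,\qquad\delta W=W-W_0,\qquad\delta q=q-q_0,\\
\bar y=\max(-1,\min(1,y)),\qquad\bar x=\zeta(d)\,x,\\
\cD^2=|\pa u|^2+|\delta W|^2+|\pa\gamma|^2+|\delta q|^2,\qquad
n^2=d^2+\gamma^2+\bar y^2 .
\end{gather*}
A dot denotes the first variation at the reference solution in the
direction $(\delta\hU,\delta t,\delta v)=(u,\bar y,\hX_0\bar x)$. Thus
\begin{gather*}
\dot W=\pa\bar x+\bar x\,\pa\log\hX_0+2uW_0,\qquad
\dot p=h(\pa u)^\perp=p-p_0,\\
\dot G=G'(t_0)\bar y,\qquad
\dot q=\pa\bar y-\bar y\,\pa\log\lambda_0-t_0\,\pa(3\dot G-u).
\end{gather*}
By Step 2, $\dot L$ is the divergence of a sum of fields of type (i). The
actual differences satisfy
\begin{align}
\pa x+x\,\pa\log\hX_0&=e^{-2u}\delta W+(e^{-2u}-1)W_0,\label{dx}\\
\pa y-y\,\pa\log\lambda_0&=\delta q+t\,\pa(3\gamma-u).\label{dy}
\end{align}
We claim that, almost everywhere and for differences of any size,
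\begin{align}
|\delta W-\dot W|&\le C\big[d\,(|\pa u|+|\delta W|)+d^2/\rho\big],
\label{eW}\\
|\pa(\gamma-\dot G)|+|\delta q-\dot q|&\le C\big[n\cD+n^2/\rho\big].
\label{eq}
\end{align}

Where $d\le1$, \eqref{dx} gives
$\dot W=e^{-2u}\delta W+(e^{-2u}-1+2u)W_0$, and $|u|\le d$. Where
$1\le d\le2$, the variables $u$ and $x$ are bounded, and \eqref{dx} gives
$|\dot W|\le C(|\pa u|+|\delta W|+1/\rho)$. Where $d\ge2$ we have
$\dot W=2uW_0$. In each case \eqref{eW} follows.

Where $|y|<1$, \eqref{dy} gives $|\pa y|\le C(\cD+|y|/\rho)$, and
\eqref{eq} follows from
\begin{align*}
\pa(\gamma-\dot G)&=\big[G'(t)-G'(t_0)\big]\pa y
+\big[G'(t)-G'(t_0)-G''(t_0)y\big]\pa t_0,\\
\delta q-\dot q&=-y\,\pa(3\gamma-u)-3t_0\,\pa(\gamma-\dot G).
\end{align*}
Where $|y|\ge1$ we have $n\ge1$ and, almost everywhere, $\pa\bar y=0$.
Then $|\pa\dot G|+|\dot q|\le C(|\pa u|+1/\rho)$, which again gives
\eqref{eq}.

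\emph{Step 4: two Hardy inequalities.} For tame $f$, expanding
$|\pa f+\frac12f\,\pa\log r|^2\ge0$ and using (ii) gives
\begin{equation}\label{hardy}
|\pa f|^2\succeq\frac{f^2}{4r^2}.
\end{equation}
We shall apply this to $d$ and $\gamma$. For $\bar y$ we use the radial
component of \eqref{dy} and the last bound in \eqref{bg}:
\[
\dive(\bar y^2\pa\log r)=\frac{\bar y^2}{r^2}
+\frac{2\bar y\,\pa_r\bar y}{r}
\ge(1-C\epsilon)\frac{\bar y^2}{r^2}-\frac{C|\bar y|\cD}{r}.
\]
Consequently, for small $\epsilon$,
\begin{equation}\label{hardy2}
C\cD^2\succeq(\gamma^2+\bar y^2)/r^2 .
\end{equation}

\emph{Step 5: coercivity.} We estimate the three parts of $L$ in turn.
By \eqref{eW} and \eqref{bg},
\begin{equation}\label{H1}
H-H_0-\dot H=|\pa u|^2+|\delta W|^2+2W_0\cdot(\delta W-\dot W)
\ge\tfrac12\big(|\pa u|^2+|\delta W|^2\big)-C_1\frac{d^2}{r^2}.
\end{equation}
On the other hand $|\xi-(u,\bar x)|\le Cd^2$ for all values of $d$. So
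Lemma~\ref{l2}, \eqref{firstvar} and \eqref{hardy} give
\begin{equation}\label{H2}
H-H_0-\dot H\succeq|\pa d|^2-C|\tau|d^2
\succeq\big(\tfrac14-C\epsilon\big)\frac{d^2}{r^2}.
\end{equation}
Take the convex combination of \eqref{H1} and \eqref{H2} in which
\eqref{H1} has weight $\min(1/2,1/(16C_1))$. The result is
\begin{equation}\label{H3}
H-H_0-\dot H\succeq c\Big(|\pa u|^2+|\delta W|^2+\frac{d^2}{r^2}\Big)
-C\epsilon\frac{d^2}{r^2}.
\end{equation}

Next, by \eqref{eq} and \eqref{bg},
\begin{align}
S-S_0-\dot S&=3|\pa\gamma|^2+|\delta q|^2
+6\,\pa G_0\cdot\pa(\gamma-\dot G)+2q_0\cdot(\delta q-\dot q)\notag\\
&\ge3|\pa\gamma|^2+|\delta q|^2-C\epsilon\big(\cD^2+n^2/r^2\big).
\label{S1}
\end{align}

Finally, each of the two coefficients $f(t)=te^{-3G}$ and $f(t)=e^{-6G}$
in $P$ is bounded on $\mathbb R$, together with its first two
derivatives. Hence $|f(t)-f(t_0)|\le C|\bar y|$ and
$|f(t)-f(t_0)-f'(t_0)\bar y|\le C\bar y^2$. If we subtract from
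$f\,W\cdot p$ its reference value and its first variation, what remains
is
\begin{multline*}
\big[f(t)-f(t_0)-f'(t_0)\bar y\big]W_0\cdot p_0
+\big[f(t)-f(t_0)\big](\delta W\cdot p_0+W_0\cdot\dot p)\\
+f(t)\,\delta W\cdot\dot p+f(t_0)\,p_0\cdot(\delta W-\dot W).
\end{multline*}
Here $|\dot p|\le\epsilon\cD$. In the last term we use \eqref{eW} and
$|f(t_0)p_0|\le|t_0||p_0|\le C\epsilon\rho/r^2$. The expansion of
$f|p|^2$ is the same, with $p$ in place of $W$ and without the last term.
Thus
\begin{equation}\label{P1}
|P-P_0-\dot P|\le C\epsilon\big(\cD^2+n^2/r^2\big).
\end{equation}

Add \eqref{H3}--\eqref{P1}, and spend half of the resulting positive
multiple of $\cD^2$ on \eqref{hardy2}. Since $\dot L$ is the divergence
of a negligible field,
\[
\tilde I-\tilde I_0\succeq L-L_0
\succeq(c-C\epsilon)\big(\cD^2+n^2/r^2\big).
\]
Choose $\epsilon_*\le\frac12$ so that \eqref{hardy2} holds and
$C\epsilon_*\le c/2$. Then \eqref{free} gives
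\begin{equation}\label{final}
m-\Phi_0Q\ge M_0-\Phi_0Q_0
+\frac{c}{16\pi}\int\big(\cD^2+n^2/r^2\big),
\end{equation}
which proves \eqref{tangent}.

If equality holds in \eqref{tangent}, then $n=0$. So
$(U,\psi,v)=(U_0,\psi_0,v_0)$ and $N=1$. Equality in \eqref{L}, together
with \eqref{v}, gives $k=k_0$ and $\cE=\cE_0$. Hence $\sigma=0$, and
equality in Step 2 gives $\mu=0$. The other discarded components vanish
and $\alpha=\alpha_0$, exactly as in Theorem~\ref{t1}. The converse is
clear. \qed

\emph{Proof of Corollary \ref{c2}.} --- The case $Q=0$ is
Theorem~\ref{t1}, so let $Q>0$. The function $M(J,\cdot)$ is convex. The
minimum in \eqref{Mk} is therefore attained either at $Q_0=Q$, with
$\Phi_0\le1/\kappa$, or at the point $Q_0<Q$ where $\Phi_0=1/\kappa$. In
both cases $\mu\ge\Phi_0|\sigma|$, and the right sides of \eqref{tangent}
and \eqref{Mk} agree. Moreover $\epsilon\le Q/\sqrt{|J|}$ and
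$\epsilon\le2\Phi_0\le2/\kappa$. So Theorem~\ref{t2} applies and proves
\eqref{Mk}. If $\kappa\le1$ we are always in the first case, because
$\Phi_0<1$.

In the first case the bound is attained by extreme Kerr-Newman. In the
second case we surround the extreme black hole of charge $Q_0$ with a
distant charged shell. For large $\ell$ let
$\nu=1+(Q/Q_0-1)(1-\zeta(r/\ell))$, and define
\begin{gather*}
g=f^4g_0,\qquad A=A_0,\qquad E^a=f^{-6}\nu E_0^a,\\
K_{ab}=\frac{V_a\eta_b+\eta_aV_b}{X},\qquad
V^a=f^{-6}\big[(K_0)^a{}_b\,\eta^b-2(\nu-1)\psi_0E_0^a\big],
\end{gather*}
where the indices of $V$ and $\eta$ are lowered with $g$. The current in
\eqref{current} is $f^{-6}$ times that of the reference solution. It is
therefore conserved and has the same flux $J$. The charge is $Q$, and
$4\pi\sigma=f^{-6}E_0^a\pa_a\nu\ge0$. If $f\ge1$, then \eqref{ham} gives
\[
16\pi\mu\ge f^{-5}\big(-8\Delta_{g_0}f-C'r^{-4}\mathbf 1_{\{r\ge\ell\}}\big)
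\]
with $C'$ independent of $\ell$. Let $f\ge1$ be the bounded solution,
tending to $1$ at infinity, of
\[
-8\Delta_{g_0}f=\frac4\kappa E_0^a\pa_a\nu
+C'r^{-4}\big(1-\zeta(2r/\ell)\big).
\]
It is obtained from the Green function of $g_0$. Then
$|\sigma|\le\kappa\mu$ and the data are admissible. A bounded harmonic
function has no flux along the cylindrical end, so
\[
m-M_0=-\frac1{2\pi}\int\Delta_{g_0}f\,dV_{g_0}
=\frac{Q-Q_0}{\kappa}+O(1/\ell).
\]
Letting $\ell\to\infty$ shows that \eqref{Mk} is optimal. \qed

\end{document}
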